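\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Connected tangles, multi-crossing number, and arc index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ito's inequality $\alpha(L)-2\leq c_2(D)+\sum_{n>2}(2n-4)c_n(D)$ between the arc index of a link $L$ and the numbers of $n$-crossings in a non-split multi-crossing diagram $D$ of $L$. The proof is an induction on connected tangles. It needs no ordering of the crossings, and one explicit model treats every multiplicity and every order of heights.
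\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-crossing} of a link projection is a point where $n\geq 2$ strands meet, pairwise transversely. A \emph{multi-crossing diagram} is a projection whose singular points are all of this kind, with the order of heights recorded at each of them. We write $c_n(D)$ for the number of $n$-crossings of such a diagram $D$, and call $D$ \emph{non-split} if it is connected. Following Adams \cite{ad}, $c_n(L)$ is the least number of crossings in a diagram of $L$ that has only $n$-crossings.

This note gives a simpler proof of the following bound on the arc index $\alpha(L)$.

\begin{theorem}[Ito {\cite[Theorem 1.1]{ito}}]
\label{theorem:main}
Every non-split multi-crossing diagram $D$ of a link $L$ satisfies
\[ \alpha(L)-2\leq c_2(D)+\sum_{n>2}(2n-4)c_n(D). \]
Hence $\alpha(L)-2\leq(2n-4)c_n(L)$ whenever $L$ is non-split and $n>2$.
\end{theorem}

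For ordinary diagrams this is the inequality $\alpha(L)\leq c_2(D)+2$, conjectured by Cromwell and Nutt \cite{cn}, proved by Bae and Park \cite{bp}, and reproved by No, Oh and Yoo \cite{noy}. The case of a single multi-crossing is due to Adams et al.\ \cite[Corollary 3.5]{ad2}. Consequences for the Kauffman polynomial, alternating links and the braid index are given in \cite{ito}.

Ito's proof counts vertical segments in weak rectangular diagrams. It slices $D$ and reorders the slices so that every crossing but the first and last has edges going both left and right. It then bounds the count for one slice, by inspecting the possible tangles for $n=2$ and $n=3$ and by induction on $n$ after that.

We keep weak rectangular diagrams, and replace the rest of the argument by two observations.
\begin{itemize}
\item Unless all ends of a connected tangle lead to the same crossing, deleting one edge of a spanning tree cuts it into two smaller connected tangles. So the crossings never have to be ordered.
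\item An $n$-crossing can be drawn with $n-1$ vertical segments by a single rule: \emph{the strand at height $z$ turns at $x=|z|$}. So there are no height patterns to inspect and no induction on $n$.
\end{itemize}
The same induction covers loops and cut vertices, in whose presence an ordering as above need not exist (Remark \ref{remark:order}). Section \ref{section:weak} recalls the two known facts that we use, with their proofs. Section \ref{section:proof} contains the new argument.

\section{Weak rectangular tangles and arc index}
\label{section:weak}

\subsection{Arc index}

Fix a line in $\R^3$, the \emph{binding}, and call the half-planes that it bounds \emph{pages}. An \emph{arc presentation} places a link in finitely many pages, each containing one simple arc with its endpoints on the binding. The \emph{arc index} $\alpha(L)$ is the least number of arcs needed for $L$. The unknot has arc index $2$.

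\begin{lemma}[Cromwell \cite{cr}]
\label{lemma:sum}
Any connected sum of links satisfies $\alpha(L_1\#L_2)\leq\alpha(L_1)+\alpha(L_2)-2$.
\end{lemma}

\begin{proof}
Take minimal arc presentations, and in each choose an arc of the component to be summed. Turn the pages so that $L_1$ and $L_2$ lie on opposite sides of a plane through the binding, with both chosen arcs in one page of this plane. Slide the points on the binding until these arcs coincide and the links meet nowhere else. Deleting the common arc leaves an arc presentation of the sum. The other matching of orientations is obtained by first turning $L_2$ upside down.
\end{proof}

\subsection{Weak rectangular diagrams}

\begin{definition}[\cite{ito}]
An ordinary diagram made of horizontal and vertical segments is \emph{weak rectangular} if no vertical segment has both an over-crossing and an under-crossing.
\end{definition}

\begin{lemma}[{\cite[Theorem 2.6]{ito}}; see also \cite{noy}]
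\label{lemma:weak}
If $L$ has a weak rectangular diagram with $N$ vertical segments, then $\alpha(L)\leq N$.
\end{lemma}

\begin{proof}
Perturb the diagram so that no two segments are collinear. Lift each vertical segment to the plane $z=1$ if it has an over-crossing, and to $z=-1$ otherwise. The horizontal segment at $y=c$ lifts to a proper arc in the strip $\{y=c,\ |z|\leq1\}$. The rest of the link misses the interior of this strip, so we may replace the arc by the two straight segments joining its endpoints to $(0,c,0)$. The result is an arc presentation whose binding is the $y$-axis, with one page for each vertical segment.
\end{proof}

\subsection{Tangles}

A \emph{$(p,q)$-tangle} will mean a multi-crossing diagram in a rectangle, with $p$ ends on the left side and $q$ on the right side. Closed components are allowed. Two tangles are equivalent if the $1$-manifolds they represent are isotopic, the ends being allowed to slide along their sides. A \emph{trivial strand} is a crossing-free arc from left to right.

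Let $\alpha(T)$ be the least number of vertical segments in a weak rectangular tangle which is equivalent to $T$ and is horizontal near its ends. We use three rules.
\begin{itemize}
\item[(T1)] If $T_1T_2$ is obtained by joining the right ends of $T_1$ to the left ends of $T_2$, then $\alpha(T_1T_2)\leq\alpha(T_1)+\alpha(T_2)$.
\item[(T2)] Adding trivial strands above or below $T$, or rotating $T$ by $\pi$ in the plane, does not increase $\alpha(T)$.
\item[(T3)] If $C$ is a $(2a,0)$-tangle, and the $(2a-1,1)$-tangle $C'$ is obtained by moving its uppermost end along the top to the right side, then $\alpha(C)\leq\alpha(C')+1$.
\end{itemize}
For (T1), reparametrize the $y$-coordinate so that the ends match. Rule (T2) is clear. For (T3), add a trivial strand above $C'$ and join the two right ends by one vertical segment.

\section{From connected tangle to weak rectangular diagram}
\label{section:proof}

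Give an $n$-crossing the \emph{weight}
\[ 2n-2-\min\{2,n-1\}, \]
which is $1$ for $n=2$ and $2n-4$ for $n>2$. Write $w(\cdot)$ for the total weight of a diagram or tangle. Our goal is $\alpha(L)\leq w(D)+2$.

We begin with the model of one crossing. A \emph{cap} is a crossing-free arc joining two adjacent right ends of a tangle.

\begin{lemma}
\label{lemma:model}
Let $X$ consist of one $n$-crossing, with one end on the left and $2n-1$ ends on the right, and any number of trivial strands above and below it. Let $X'$ be obtained from $X$ by attaching disjoint caps, none of which joins two trivial strands. Then $\alpha(X')\leq n-1$.
\end{lemma}

\begin{proof}
Put the right ends of $X$ in consecutive integer rows, with those of the crossing in the rows $y=1,\ldots,2n-1$. One strand $s_0$ joins the left end to row $n$. The other strands $s_i$ $(1\leq i\leq n-1)$ join row $i$ to row $n+i$. Place $s_i$ in the plane $z=z_i$, where the $z_i$ are in the order prescribed by the crossing, $z_0=0$, and the $|z_i|$ are distinct. Within its own plane, each strand may be redrawn as any arc with the same ends.

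Draw $s_0$ along row $n$. For $i\geq1$, draw $s_i$ as the vertical segment $\{|z_i|\}\times[i,n+i]$ together with two horizontal segments running from it to the right side (Figure \ref{fig:model} (i)). This vertical segment can cross $s_j$ only if $|z_j|<|z_i|$. So it always passes over if $z_i>0$, and always under if $z_i<0$. Thus $X$ is weak rectangular, with $n-1$ vertical segments.

Draw each cap as a vertical segment of length one. We remove it by the usual destabilization (Figure \ref{fig:model} (ii)). Since $s_0$ is not adjacent to a trivial strand, at least one of the two rows of the cap ends at the vertical segment of some $s_i$. Slide the cap to the left until it first reaches such a segment. Any vertical segment passed on the way goes over both rows or under both rows, so this is a sequence of Reidemeister II moves. The cap is then absorbed into the vertical segment of $s_i$, which becomes longer by one, or shorter by one through a Reidemeister I move. The diagram stays weak rectangular. Different caps use disjoint pairs of rows, so all of them can be removed in turn.
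\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=7mm,y=4mm,
 st/.style={thick,preaction={draw=white,line width=5pt}}]
\node at (-1,8) {(i)};
\draw[st] (4,2)--(1,2)--(1,6)--(4,6);
\draw[st] (0,4)--(4,4);
\draw[st] (4,1)--(2,1)--(2,5)--(4,5);
\draw[st] (4,3)--(3,3)--(3,7)--(4,7);
\draw[thick] (0,0)--(4,0) (0,8)--(4,8);
\draw[thick,dashed] (4,0)--(4.4,0)--(4.4,1)--(4,1)
                    (4,7)--(4.4,7)--(4.4,8)--(4,8);
\node[left] at (0,4) {$s_0$};
\node[left] at (2,1) {$s_1$};
\node[left] at (1,6) {$s_2$};
\node[left] at (3,7) {$s_3$};
\begin{scope}[xshift=55mm]
\node at (-1,8) {(ii)};
\draw[st] (4,2)--(1,2)--(1,6)--(4,6);
\draw[st] (0,4)--(4,4);
\draw[st] (0,0)--(2,0)--(2,5)--(4,5);
\draw[st] (4,3)--(3,3)--(3,8)--(0,8);
\end{scope}
\end{tikzpicture}
\caption{(i) The model for $n=4$ and $(z_1,z_2,z_3)=(2,-1,3)$, with two trivial strands and two caps (dashed). (ii) After the caps are absorbed.}
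\label{fig:model}
\end{figure}

We now regard diagrams as graphs on $S^2$ whose vertices are the crossings. A diagram is \emph{prime} if every circle meeting it transversely in two non-crossing points has no crossings on one of its sides. A \emph{monogon} is a loop edge with no other part of the diagram on one of its sides.

Fix a non-split prime diagram $D$ with at least one crossing. Choose an edge $e_0$ that is not a monogon, unless all edges are monogons. Removing a small disk around a point of $e_0$ leaves a $(1,1)$-tangle $T_0$. It is connected as a subset of the plane, because a graph with even degrees has no bridge. A \emph{subtangle} is the part of $T_0$ in any disk, viewed as a rectangle with the ends on its left and right sides.

\begin{proposition}
\label{prop:tangle}
Every connected $(p,q)$-subtangle $T$ with $p,q\geq1$ satisfies $\alpha(T)\leq w(T)$.
\end{proposition}

\begin{proof}
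We use induction on the number of crossings. If there are none, $T$ is a trivial strand. Otherwise each end of $T$ leads along an edge to a crossing. We call these edges the \emph{left edges} and the \emph{right edges}.

Suppose $K$ is a connected graph formed by the left side of the rectangle and some crossings and edges of $T$, and that $K$ misses the right side. The frontier of a thin neighborhood of $K$ has exactly one arc component, and it runs from top to bottom. Cutting along this arc writes $T$ as a product. We call this \emph{cutting off $K$}.

\medskip
\noindent\emph{Case 1: the ends do not all lead to the same crossing.}
Then some left edge and some right edge lead to distinct crossings $u$ and $u'$. Take a spanning tree on the crossings of $T$, and delete one edge of its path from $u$ to $u'$. This divides the crossings into two sets $V\ni u$ and $V'\ni u'$, each spanning a connected subgraph.

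Let $K$ consist of the left side, $V$, and all edges with both endpoints in these. Define $K'$ in the same way from the right side and $V'$. The graphs $K$ and $K'$ are connected and disjoint, and every remaining edge joins them. So cutting off $K$ cuts each remaining edge once. Apart from trivial strands above and below, the two factors are connected subtangles $T_1$ and $T_2$ with crossing sets $V$ and $V'$. Each has ends on both sides: one from the edge chosen at $u$ or $u'$, and one from the deleted tree edge. By (T1), (T2) and induction,
\[ \alpha(T)\leq w(T_1)+w(T_2)=w(T). \]

\medskip
\noindent\emph{Case 2: all ends lead to one $n$-crossing $v$.}
By (T2) we may assume $p\leq q$. Put $d=(q-p)/2$. Choose a left edge $e$, and cut off the union of the left side, $e$ and $v$. Then $T=XU$, where $X$ is as in Lemma \ref{lemma:model} and has $p-1$ trivial strands. The connected components of $U$ are $q$ trivial strands, coming from the right edges, and tangles $C_1,\ldots,C_m$ having only left ends. Say $C_j$ has $2a_j\geq2$ ends. Since $U$ has $(2n-1)+(p-1)$ left ends,
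\begin{equation}
\label{eqn:ends}
d+\sum_j a_j=n-1.
\end{equation}

Call $C_j$ \emph{innermost} if its ends are consecutive, and let $k$ be the number of innermost components. By planarity, any other end lying between two ends of $C_j$ belongs to a component enclosed by $C_j$. Hence each $C_j$ is innermost or encloses an innermost component. Also, $U$ is the product of the $C_j$, each with trivial strands added, in any order that puts enclosed components first.

By (T3) and induction, $\alpha(C_j)\leq w(C_j)+1$. So each $C_j$ adds at most $w(C_j)+a_j$ vertical segments to this product. An innermost one adds at most $w(C_j)+a_j-1$. This is clear if $a_j\geq2$. If $a_j=1$, then $C_j$ has no crossings, because $D$ is prime and $v$ lies outside $C_j$. So $C_j$ is a cap, and it does not join two trivial strands of $X$ since $T$ is connected. We attach all these caps first, at no cost, by Lemma \ref{lemma:model}. Using \eqref{eqn:ends}, we obtain
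\[ \alpha(T)\leq(n-1)+\sum_j\bigl(w(C_j)+a_j\bigr)-k
 =\sum_j w(C_j)+2n-2-(d+k). \]
It therefore suffices to choose $e$ so that
\begin{equation}
\label{eqn:goal}
d+k\geq\min\{2,n-1\}.
\end{equation}
If $m=0$, then $d=n-1$ by \eqref{eqn:ends}. If $m>0$, then $k\geq1$. So every choice of $e$ works unless $n\geq3$ and $p=q$.

In that remaining case we arrange that $k\geq2$. For a right edge $f$, the path $e\cup f$ divides the rectangle into two halves. If a half contains an edge other than a right edge, then it contains some $C_j$, and hence an innermost one. So it is enough that both halves contain such an edge.
\begin{itemize}
\item If $p\geq3$, choose $e$ with left edges on both sides of it.
\item If $p=2$, then, as $2n>4$, some edge $g$ at $v$ is neither a left nor a right edge. Rotating $T$ if necessary, we may assume that $g$ is not between the two left edges. Then $g$ lies above the path from upper left to lower right, or below the path from lower left to upper right. Take that path as $e\cup f$. The other left edge is in the opposite half.
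\item If $p=1$, primeness shows that $D$ has no crossing outside $T$, so $e$ and $f$ are the two ends of the loop $e_0$. If $e_0$ is not a monogon, both halves contain further edges. Otherwise every edge of $D$ is a monogon, and $k=n-1\geq2$.
\end{itemize}
This proves \eqref{eqn:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We show $\alpha(L)\leq w(D)+2$ by induction on the number of crossings. If there are none, $L$ is the unknot. If $D$ is not prime, it is a connected sum of two non-split diagrams with fewer crossings, whose weights add up to $w(D)$. The claim then follows from Lemma \ref{lemma:sum}. If $D$ is prime, Proposition \ref{prop:tangle} gives $\alpha(T_0)\leq w(D)$. Closing up a weak rectangular form of $T_0$ takes two more vertical segments, so $\alpha(L)\leq w(D)+2$ by Lemma \ref{lemma:weak}.

The second assertion follows because every diagram of a non-split link is connected.
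\end{proof}

\begin{remark}
\label{remark:order}
The leveling theorem of \cite[Theorem 1]{noy} orders the vertices of a plane graph that has no loops or cut vertices. For ordinary diagrams this hypothesis is harmless, since nugatory crossings can be untwisted. For multi-crossings it is a real restriction. Consider a $6$-crossing whose twelve edges run, in three consecutive groups of four, to three $2$-crossings. Each $2$-crossing has only one neighbor, so in any ordering its edges all go to the same side, and only two of the three can be first or last. Thus \cite[Proposition 3.4]{ito}, stated for all non-split diagrams, needs an additional hypothesis. The proof above shows that the theorem does not: such branches simply occur among the $C_j$.
\end{remark}

\begin{remark}
Several steps have close relatives in earlier work. Cutting a diagram into two connected pieces is the defining property of the bisected vertex levelings of \cite{noy}; Case 1 needs only one such cut at a time. Pulling $v$ along $e$, with its strands at constant heights, is a planar counterpart of the edge contraction of Bae and Park \cite{bp}. The saving of one arc for each of two innermost loops appears, for diagrams with a single crossing, in \cite[Section 3]{ad2}. Destabilization goes back to \cite{cr}.
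\end{remark}

\begin{thebibliography}{9}

\bibitem{ad} C. Adams,
\emph{Triple crossing number of knots and links},
J. Knot Theory Ramifications \textbf{22} (2013), 1350006.

\bibitem{ad2} C. Adams, T. Crawford, B. DeMeo, M. Landry, A. T. Lin, M. Montee, S. Park, S. Venkatesh and F. Yhee,
\emph{Knot projections with a single multi-crossing},
J. Knot Theory Ramifications \textbf{24} (2015), 1550011; arXiv:1208.5742.

\bibitem{bp} Y. Bae and C.-Y. Park,
\emph{An upper bound of arc index of links},
Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 491--500.

\bibitem{cr} P. R. Cromwell,
\emph{Embedding knots and links in an open book I: Basic properties},
Topology Appl. \textbf{64} (1995), 37--58.

\bibitem{cn} P. R. Cromwell and I. J. Nutt,
\emph{Embedding knots and links in an open book II: Bounds on arc index},
Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 309--319.

\bibitem{ito} T. Ito,
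\emph{Weak rectangular diagrams, multi-crossing number, and arc index},
arXiv:2507.01404.

\bibitem{noy} S. No, S. Oh and H. Yoo,
\emph{Bisected vertex leveling of plane graphs: braid index, arc index and delta diagrams},
J. Knot Theory Ramifications \textbf{27} (2018), 1850044; arXiv:1806.09719.

\end{thebibliography}

\end{document}
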